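\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{{\bf Question}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Hol}{\mathsf{Hol}}

\begin{document}

\title{Universal holomorphic maps with slow growth:\\ a two-term formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Xie proved that a holomorphic map $\C^n\to\C^m$ can be hypercyclic for all translations along countably many prescribed rays while having arbitrarily slow transcendental growth. We give a short, self-contained proof. An explicit formula replaces the matrix inversions of earlier proofs, and a dilation replaces the approximation or homotopy arguments used to pass from one vector to its ray.
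\end{abstract}

\maketitle

\section{\bf Introduction}

In 1929, Birkhoff~\cite{Bir} found an entire function whose translates come arbitrarily close to every entire function. No polynomial can do this, so such a function must outgrow every power of $|z|$. It took half a century to see that no larger lower bound on its growth exists.

To state the results, let $Y$ be a complex manifold, and give the space $\Hol(\C^n,Y)$ of holomorphic maps the compact-open topology. Each $a\in\C^n$ defines a homeomorphism $\T_a$ of this space by
\[
\T_af(z):=f(z+a).
\]
A map $f$ is {\sl universal} if its translates are dense, and {\sl hypercyclic} for $\T_a$ if the orbit $\{\T_{ja}f: j=0,1,2,\dots\}$ is already dense. By a {\sl transcendental growth function} we mean a continuous $\phi:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{growth}
\lim_{r\to\infty}\phi(r)/r^N=\infty
\qquad{\scriptstyle(\forall\,N\,\geqslant\,1)}.
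\end{equation}

\begin{thm}[Du\u{\i}os Ruis~\cite{DR}]\label{thm DR}
For every transcendental growth function $\phi$, some universal $f\in\Hol(\C,\C)$ satisfies $|f(z)|\leqslant\phi(|z|)$ on $\C$.
\end{thm}

Guo and Xie~\cite{GX1} extended this to all dimensions, with hypercyclicity for all translations along countably many rays. Their result has two parts: the construction of a slowly growing map, and the passage from one vector to its ray. The second part is the following lemma, which they proved for Oka manifolds $Y$ \cite[Lemma~1.5]{GX1} by the method of Costakis and Sambarino~\cite{CoSa}. We shall need no hypothesis on $Y$.

\begin{lem}\label{ray lemma}
Let $Y$ be a complex manifold and let $a\in\C^n\setminus\{0\}$. If $f\in\Hol(\C^n,Y)$ is hypercyclic for $\T_a$, then it is hypercyclic for $\T_{sa}$ for every real $s>0$.
\end{lem}

\noindent{\bf Convention.}
We write $\langle z,w\rangle=\sum z_\nu\overline{w}_\nu$ and $\|z\|=\langle z,z\rangle^{1/2}$. The unit sphere of $\C^n$ is $\mathbb{S}^{2n-1}$, and $\R_+=(0,\infty)$. The dimensions $n,m\geqslant1$ are arbitrary.

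\medskip\noindent{\bf Theorem A} (Guo--Xie \cite[Theorem~A]{GX1}){\bf .}
{\it Let $\phi$ be a transcendental growth function and let $\{\theta_i\}_{i\geqslant1}\subset\mathbb{S}^{2n-1}$. Then there is a universal holomorphic map $F:\C^n\to\C^m$ which satisfies
\begin{equation}\label{bound}
\|F(z)\|\leqslant\phi(\|z\|)
\qquad{\scriptstyle(\forall\,z\,\in\,\C^n)}
\end{equation}
and is hypercyclic for $\T_a$ for every $a\in\bigcup_{i\geqslant1}\R_+\cdot\theta_i$.}

\medskip

In~\cite{GX1} the function $\phi$ is an everywhere convergent power series with positive coefficients. Every such series satisfies~\eqref{growth}.

The purpose of this paper is a simpler proof of Theorem~A. Its main idea is visible in one variable: if $P,Q$ are polynomials of degree less than $N$ and $|c|$ is large, then
\[
\Big(1-\frac zc\Big)^{N}P(z)+\Big(\frac zc\Big)^{N}Q(z-c)
\]
has almost the same coefficients as $P$, while its translate by $c$ has almost the same coefficients as $Q$. Beyond this, we use only Taylor expansion, the Weierstrass convergence theorem, Baire's theorem and the compactness of $[0,1]$.

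Call $\theta\in\mathbb{S}^{2n-1}$ a {\sl hypercyclic direction} of $F$ if $F$ is hypercyclic for $\T_\theta$. For $n=m=1$, a separate Cantor-type construction in \cite[Theorem~E]{GX1} yields slowly growing functions with uncountably many such directions. This also follows from the statement of Theorem~A, in every dimension.

\medskip\noindent{\bf Corollary B.}
{\it In Theorem~A, one can require the hypercyclic directions of $F$ to form a dense $G_\delta$ subset of $\mathbb{S}^{2n-1}$, and hence an uncountable set.}

\medskip

Section~\ref{section: background} reviews the earlier proofs and says what we borrow from them. Nothing in it is needed later. The formula is established in Section~\ref{section: formula}, and Lemma~\ref{ray lemma}, Theorem~A and Corollary~B are proved in Section~\ref{section: proofs}. Section~\ref{section: reflections} closes with some comments and a question.

\section{\bf Background}\label{section: background}

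\subsection{About the algorithm of Guo and Xie}
The map in~\cite{GX1} is a series of polynomial blocks, each of which corrects the preceding partial sum near a distant point $c$. The coefficients of a block solve a linear system. One evaluates a determinant of binomial coefficients, and then tracks the powers of $c$ through Cramer's rule \cite[Lemma~3.1, Observation~3.2]{GX1}. In several variables this is done in coordinates adapted to the current direction, with polynomials as coefficients.

\subsection{About the operator-theoretic proofs}
Chan and Shapiro~\cite{ChSh} proved Theorem~\ref{thm DR} by letting translations act on Hilbert spaces of slowly growing functions. A harmonic analogue in several real variables appears in~\cite{GMPR}. Guo and Xie~\cite{GX2} gave a second proof of Theorem~A in this spirit. It rests on a multi-index version of a theorem of Desch, Schappacher and Webb~\cite{DSW}, by which the exponential of a backward shift on a weighted $\ell^1$ space is mixing. The textbook proofs of such mixing theorems again invert a matrix and estimate the solution of a linear system; see \cite[Chapter~2]{BM} and \cite[Chapter~8]{GP}.

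We keep the Baire category scheme of that approach, which is the standard universality criterion~\cite{GE}. Lemma~\ref{patching lemma} below takes the place of the mixing theorem. We also do not need translations to be bounded on our Banach space, so $\phi$ itself serves as the weight.

\subsection{From a vector to its ray}
The proof of Lemma~\ref{ray lemma} in~\cite{GX1} places copies of the map to be approximated on many disjoint balls, and then appeals to polynomial convexity and Oka approximation. For $Y=\C^m$ one may instead quote the theorem of Conejero, M\"uller and Peris~\cite{CMP} on hypercyclic semigroups, whose proof is a homotopy argument (see the discussion in~\cite{Shk}).

Reducing the time parameter modulo $1$ and using compactness is a standard step in such work, and we use it too. The shortcut here is that a dilation conjugates $\T_a$ to $\T_{sa}$. So $\T_{sa}$ is known in advance to have some hypercyclic element, and the compactness step alone finishes the proof.

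\subsection{Ancestors of the formula}
Our formula has the shape of two-point Hermite interpolation, with exact matching weakened to matching in the limit. Its closest relative known to us is a device of Zhangchi Chen, reported in \cite[\S2.3]{GX1} in connection with~\cite{CHX}. There a rational function is multiplied by $(1+z/M)^{-N}$, with $M$ large and $N$ above its degree, to make it vanish at infinity. We use the reciprocal factor, which has a distant zero instead of a distant pole. Products of linear factors also underlie the one-variable construction in~\cite{DR}, for which we rely on the account in \cite[\S2.1]{GX1}.

\section{\bf Formula}\label{section: formula}

For $c\in\C^n\setminus\{0\}$, consider the complex linear form
\[
u_c(z):=\langle z,c\rangle/\|c\|^2.
\]
Its coefficients have modulus at most $1/\|c\|$, and $u_c(z+c)=u_c(z)+1$.

\begin{lem}\label{patching lemma}
Let $N\geqslant1$ be an integer, and let $P,Q:\C^n\to\C^m$ be polynomial maps of degree less than $N$. Set
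\begin{equation}\label{formula}
H_c(z):=\big(1-u_c(z)\big)^N\,P(z)+u_c(z)^N\,Q(z-c).
\end{equation}
Then, as $\|c\|\to\infty$,
\[
H_c\longrightarrow P
\qquad\text{and}\qquad
\T_cH_c\longrightarrow Q
\]
in the finite-dimensional space of polynomial maps of degree less than $2N$.
\end{lem}

\begin{proof}
Substituting $z+c$ for $z$ gives
\begin{equation}\label{shifted formula}
\T_cH_c(z)=\big(1+u_c(z)\big)^N\,Q(z)+\big(-u_c(z)\big)^N\,P(z+c).
\end{equation}
The coefficients of $u_c^N$ are $O(\|c\|^{-N})$, while those of $Q(z-c)$ and $P(z+c)$, as polynomials in $z$, are $O(\|c\|^{N-1})$. So the second terms of~\eqref{formula} and~\eqref{shifted formula} tend to $0$. Since $u_c\to0$, the first terms tend to $P$ and $Q$ respectively.
\end{proof}

\section{\bf Proofs}\label{section: proofs}

\subsection{Proof of Lemma~\ref{ray lemma}}
The space $\Hol(\C^n,Y)$ is metrizable, and convergence in it is locally uniform convergence with respect to a distance on $Y$. By uniform continuity on compact sets,
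\begin{equation}\label{joint continuity}
h_k\to h\ \text{ and }\ c_k\to c
\quad\Longrightarrow\quad
\T_{c_k}h_k\to\T_ch.
\end{equation}

Put $b:=sa$ and $g(z):=f(z/s)$. Then $\T_{jb}\,g(z)=(\T_{ja}f)(z/s)$ for all $j$. The substitution $z\mapsto z/s$ induces a homeomorphism of $\Hol(\C^n,Y)$, so $g$ is hypercyclic for $\T_b$. The same holds for every translate of $g$, because translations are homeomorphisms commuting with $\T_b$.

Since $f$ is hypercyclic for $\T_a$, there are integers $j_k\geqslant0$ with $\T_{j_ka}f\to g$. Splitting $j_k/s$ into its integer and fractional parts, write
\[
j_k\,a=(p_k+r_k)\,b,
\qquad p_k\in\mathbb{Z}_{\geqslant0},\quad 0\leqslant r_k<1.
\]
Pass to a subsequence along which $r_k$ converges to some $r$. By~\eqref{joint continuity},
\[
\T_{p_kb}f=\T_{-r_kb}\,\T_{j_ka}f\longrightarrow\T_{-rb}\,g.
\]
Thus the closure of the $\T_b$-orbit of $f$ contains a translate of $g$. This closed set is mapped into itself by $\T_b$, so it contains the dense orbit of that translate. Hence it is the whole space.
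\qed

\subsection{Proof of Theorem~A}
For $F\in\Hol(\C^n,\C^m)$ set
\[
\|F\|_\phi:=\sup_{z\in\C^n}\frac{\|F(z)\|}{\phi(\|z\|)}.
\]
Since $\phi$ is locally bounded, convergence for $\|\cdot\|_\phi$ implies locally uniform convergence, and by the Weierstrass theorem the maps with $\|F\|_\phi<\infty$ form a Banach space. By~\eqref{growth} this space contains all polynomial maps. Let $\mathbf{B}$ be their closure in it.

Taylor expansion shows that polynomial maps with coefficients in $\mathbb{Q}(\sqrt{-1})$ are dense in $\Hol(\C^n,\C^m)$. So this metrizable space has a countable base $\{U_k\}_{k\geqslant1}$ of nonempty open sets, and each $U_k$ contains a polynomial map $Q_k$. Define
\[
W_{i,k}:=\{F\in\mathbf{B}\,:\,\T_{j\theta_i}F\in U_k\text{ for some integer }j\geqslant1\}
\qquad{\scriptstyle(i,\,k\,\geqslant\,1)}.
\]

Each $W_{i,k}$ is open in $\mathbf{B}$, because every $\T_{j\theta_i}:\mathbf{B}\to\Hol(\C^n,\C^m)$ is continuous.

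Each $W_{i,k}$ is also dense in $\mathbf{B}$. Indeed, let $P$ be any polynomial map, fix $N$ above the degrees of $P$ and $Q_k$, and apply Lemma~\ref{patching lemma} with $Q=Q_k$ and $c=j\theta_i$, where $j\to\infty$. All norms on a finite-dimensional space are equivalent, so both limits in that lemma hold for $\|\cdot\|_\phi$. The second limit shows that $H_{j\theta_i}\in W_{i,k}$ for large $j$. The first then shows that $P$ lies in the closure of $W_{i,k}$.

By Baire's theorem, $\bigcap_{i,k}W_{i,k}$ is dense in $\mathbf{B}$, so it contains some $F$ with $\|F\|_\phi<1$. This $F$ satisfies~\eqref{bound}. For each $i$, its $\T_{\theta_i}$-orbit meets every $U_k$, so $F$ is hypercyclic for $\T_{\theta_i}$, and in particular universal. By Lemma~\ref{ray lemma}, it is hypercyclic for $\T_a$ for all $a\in\R_+\cdot\theta_i$.
\qed

\begin{rmk}
The inclusion $\mathbf{B}\hookrightarrow\Hol(\C^n,\C^m)$ is continuous with dense image, and $\bigcap_{i,k}W_{i,k}$ is a dense $G_\delta$ subset of $\mathbf{B}$. So the same proof gives the abundance statement \cite[Theorem~A]{GX2}.
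\end{rmk}

\subsection{Proof of Corollary~B}
Enlarge $\{\theta_i\}_{i\geqslant1}$ to a countable dense subset of $\mathbb{S}^{2n-1}$, and take $F$ from Theorem~A. Its set of hypercyclic directions is dense, and equals
\[
\bigcap_{k\geqslant1}\ \bigcup_{j\geqslant0}\ \{\theta\in\mathbb{S}^{2n-1}:\T_{j\theta}F\in U_k\}.
\]
This is a $G_\delta$ set by~\eqref{joint continuity}. The sphere has no isolated points, so by Baire's theorem a dense $G_\delta$ subset of it is uncountable.
\qed

\section{\bf Reflections}\label{section: reflections}

A merit of~\cite{GX1} is that the map is built step by step. Unwinding Baire's theorem turns our proof into such a construction. List the sets $W_{i,k}$ as $W_1,W_2,\dots$, and start with $F_0=0$ and $\rho_0=1$. At step $\ell$, formula~\eqref{formula} with $P=F_{\ell-1}$ gives a polynomial map $F_\ell\in W_\ell$ with $\|F_\ell-F_{\ell-1}\|_\phi\leqslant\rho_{\ell-1}/2$. Choose $0<\rho_\ell\leqslant\rho_{\ell-1}/2$ so that the closed ball of $\mathbf{B}$ with center $F_\ell$ and radius $\rho_\ell$ lies in $W_\ell$. These balls are nested. Hence $F=\lim F_\ell$ lies in every $W_\ell$ and satisfies $\|F\|_\phi\leqslant1$.

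Guo and Xie \cite[Section~5]{GX1} ask how slowly universal maps into other Oka manifolds can grow. Of our two lemmas, Lemma~\ref{ray lemma} holds for every target, whereas Lemma~\ref{patching lemma} uses the linear structure of $\C^m$. This suggests the following step towards their problem.

\begin{ques}
For which Oka manifolds $Y$ is there a substitute for~\eqref{formula}, joining two maps $\C^n\to Y$ across a distance $\|c\|$ with a growth bound independent of $c$?
\end{ques}

\end{document}
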